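\documentclass[aps,prb,onecolumn,notitlepage]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}

\title{Breakdown of the solid-on-solid interface mapping in two-dimensional random lattice models}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The interfaces of the random field Ising model at $T=0$ and of the large-$q$ random bond Potts model are mapped onto each other in the solid-on-solid approximation. Numerical work on $L\times L$ samples indicated that this approximation fails at a disorder strength of order $L^{-1/3}$, and that the discrepancy between the two models decays with the same power. We prove that in both models the first overhang appears at the disorder strength $\exp[-(\ln L)^{1/2+o(1)}]$. Throughout the solid-on-solid regime the discrepancy is $(\ln L)^{-1/2+o(1)}$. The results hold for every bounded symmetric disorder, including the bimodal one.
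\end{abstract}

\maketitle

\section{Introduction}

In two dimensions arbitrarily weak quenched disorder prevents two phases from coexisting, provided it couples to the quantity that distinguishes them \cite{IM,AW}. In a finite sample both phases can still be imposed by the boundary conditions, and the disorder then acts on the interface between them.

The standard example is the random field Ising model (RFIM) with fields of strength $h$. For Gaussian fields Ding and Wirth \cite{DW} proved that its ground state breaks up at the length $\exp[\Theta(h^{-4/3})]$. The exponent comes from the matching theorem of Leighton and Shor \cite{LS,Tal}.

Random bonds have a similar effect at a first-order transition. For the random bond Potts model (RBPM) with $q>4$, Su and Sun \cite{SS} recently obtained a rounding length of the same form. In the limit $q\to\infty$ the RBPM is dominated by one optimal diagram \cite{JRI}. Cardy and Jacobsen \cite{CJ} showed that its interface can be mapped to that of the RFIM in the solid-on-solid (SOS) approximation, in which overhangs are forbidden.

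Karsai, Angl\`es d'Auriac and Igl\'oi \cite{KAI} tested this mapping on $L\times L$ samples, using the same random numbers in both models. They measured the strengths $h_{0,1}$ and $\kappa_{0,1}$ of field and bond disorder at which the SOS description fails, and found a decay $L^{-\omega}$ with $\omega=0.36(5)$. For the minimal fraction $\delta$ of bonds on which the two states disagree, called the discrepancy, they found $L^{-\omega'}$ with $\omega'=0.39(7)$. Assuming an Ising interface of width $L^{2/3}$, they argued that $\omega=\omega'=1/3$.

That width is doubtful, because the roughness exponent predicted for random fields is one \cite{GM}. The value one has been proved for harmonic interfaces in a Brownian potential \cite{DEP,OPW}, whose energy is also known precisely \cite{OPW,OP}. For isotropic continuum models there are bounds on the variation of the normal of an optimal curve \cite{RW,COP}. These works do not locate the first overhang on a lattice. This depends on the steepest place along the interface and on a line tension that is not smooth. To our knowledge the prediction of Ref.~\cite{KAI} has been neither proved nor corrected.

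Here we determine both quantities. Throughout,
\[
n=\ln L .
\]
The disorder is independent and identically distributed (i.i.d.), bounded and symmetric, with unit variance. The size $L$ is even and large, and $c,C$ are positive constants that do not depend on $L$, $h$ or $\kappa$.

\begin{theorem}\label{T1}
(a) With probability at least $1-L^{-2}$, for all
\[
0<h,\kappa\le \exp[-C\sqrt n\,(\ln n)^{1/3}],
\]
every ground state of the RFIM and every optimal diagram of the RBPM has a single interface, and it is of SOS type.

(b) Let $\exp[-c\sqrt n/(\ln n)^{2}]\le h,\kappa\le n^{-3}$. With probability at least $1-L^{-2}$, every ground state and every optimal diagram has a single interface, and it has an overhang.
\end{theorem}

Define $h_{0,1}$ and $\kappa_{0,1}$ as the infima of the strengths at which some optimal state is not of SOS type. Then with high probability
\be\label{main}
h_{0,1}=e^{-(\ln L)^{1/2+o(1)}},\qquad \kappa_{0,1}=e^{-(\ln L)^{1/2+o(1)}} .
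\ee
The same holds for their disorder averages, if they are truncated at one. In particular $\omega=0$.

\begin{theorem}\label{T2}
With probability at least $1-1/n$, for all $0<h,\kappa\le n^{-3}$ and all optimal states,
\[
c\,n^{-1/2}(\ln n)^{-7/3}\le\delta(h,\kappa)\le C\,n^{-1/2}(\ln n)^{1/3}.
\]
\end{theorem}

The heuristic picture is as follows. A piece of interface of size $e^m$ gains a field energy of order $m^{3/4}$ in natural units. Bending it by a relative amount $D$ therefore costs $D^2m^{3/4}$ and gains $\sqrt D$, so that $D\sim m^{-1/2}$. If we always pass to the steeper half, the logarithm of the slope grows by $\sum_{m\le n}m^{-1/2}\sim\sqrt n$. An overhang forms once a straight segment is much longer than $h^{-2}$.

Some ingredients of the proof are adapted from earlier work. The choice of bends by the sign of the enclosed field is from Refs.~\cite{Shor,DW}. Binning combined with concentration is used in Refs.~\cite{DW,OPW}, and deformations of the environment in Ref.~\cite{DEP}. The new ingredients are an approximate area-preserving symmetry of lattice disorder (Lemma~\ref{resize}) and its use along all nested sequences of pieces at once.

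Section~\ref{sec:model} reduces both models to a problem about paths, and Sec.~\ref{sec:tools} contains the probabilistic estimates. Theorem~\ref{T1} is proved in Sec.~\ref{sec:evol} and Theorem~\ref{T2} in Sec.~\ref{sec:comp}. We conclude in Sec.~\ref{sec:disc}.

\section{Models and interface representation}\label{sec:model}

Besides the inequalities of Hoeffding and Dudley we use two standard facts \cite{Tal,Ver}. First, if changing the $i$th independent variable changes $X$ by at most $v_i$, then
\be\label{McD}
\mathbb P(|X-\E X|>s)\le2\exp\Big(-2s^2\Big/\sum v_i^2\Big).
\ee
Second, let $z_i$ be independent, centred and uniformly sub-Gaussian, let $g_i$ be standard Gaussians, and let $T$ be a subset of the unit ball. Talagrand's comparison theorem gives $\sup_T|\langle t,z\rangle|\le C(\E\sup_T|\langle t,g\rangle|+s)$ with probability at least $1-2e^{-s^2}$.

\subsection{Paths in a random field}

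Let $\xi$ be an i.i.d., bounded, symmetric field of unit variance on the cells of a square lattice. For a lattice walk $\gamma$, let $N(\gamma)$ count its leftward and downward steps. The walk is \emph{directed} if it has no leftward step, and \emph{monotone} if $N(\gamma)=0$.

Each rightward step receives as weight the signed sum of $\xi$ in its column between height zero and the step. A leftward step receives the opposite weight. The total weight is $W(\gamma)$. For a closed walk $W=\langle w,\xi\rangle$, where $w$ is the clockwise winding number. We write $|w|_x$ and $|w|_y$ for the sums of the absolute jumps of $w$ across horizontal and vertical edges.

\begin{lemma}\label{LSlem}
With probability at least $1-L^{-10}$, every integer-valued $w$ supported in a square of side $r\ge3$ inside $[-5L,5L]^2$ satisfies
\be\label{aniso}
|\langle w,\xi\rangle|\le C\,[(\ln r)^{3/4}+n^{1/2}]\sqrt{|w|_x|w|_y}.
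\ee
\end{lemma}

\begin{proof}
For standard Gaussians in such a square, $\E\max_A|\sum_Ag|/|\partial A|\le C(\ln r)^{3/4}$, where $A$ runs over nonempty sets of cells. This is the Leighton--Shor bound in the form of Ref.~\cite{DW}, Sec.~2.4, applied to each connected component. Since $|A|\le|\partial A|^2$, the comparison theorem gives $|\sum_Az|\le C[(\ln r)^{3/4}+n^{1/2}]|\partial A|$ for sub-Gaussian $z$, except with probability $L^{-20}$.

Group the cells into horizontal runs of length $\rho\le r$, and apply this to the sums over runs divided by $\sqrt\rho$. We do so for all squares and all $\rho$, and likewise for vertical runs. By Hoeffding's inequality we may also assume that all sums over at most $\rho$ consecutive cells are bounded by $C\sqrt{\rho n}$.

Take $w=1_A$ with, say, $|w|_x\ge|w|_y$. Let $A_i$ be the set of runs whose $i$th cell is in $A$. Averaging over $i$ shows that some $A_i$ has perimeter at most $|w|_x/\rho+|w|_y$ in the lattice of runs. It differs from $A$ by a signed sum of at most $|w|_y$ intervals, each inside a run. Hence
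\[
|\langle w,\xi\rangle|\le C[(\ln r)^{3/4}+n^{1/2}]\sqrt\rho\,(|w|_x/\rho+|w|_y).
\]
Now choose $\rho=\lceil|w|_x/|w|_y\rceil$. For general $w$, sum over its level sets and use the Cauchy--Schwarz inequality.
\end{proof}

All statements about individual samples are made on this event. Unless we say otherwise, we bound the bracket in Eq.~(\ref{aniso}) by $Cn^{3/4}$.

\subsection{Random field Ising model}

Let $V=\{1,\dots,L\}^2$, and attach the random numbers $\epsilon_e$ to the bonds of $\mathbb Z^2$. As in Ref.~\cite{KAI}, the Ising spins sit on the bonds, which form the medial lattice:
\[
\mathcal H=-\sum_{\langle e,e'\rangle}\sigma_e\sigma_{e'}-h\sum_e\epsilon_e\sigma_e .
\]
The spins on the $2L(L-1)$ bonds inside $V$ are free. The others are $+1$ above the horizontal axis of the sample and $-1$ otherwise.

After a rotation by $45^\circ$ the spins occupy the cells of a square lattice. The interface then runs from $(0,0)$ to $(L,L)$, and all cells of $[0,L]^2$ are free. It is of SOS type exactly when it is monotone. Orient the contours with the plus phase on their left. Up to a constant, $\mathcal H/2$ is the sum over contours of
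\be\label{energy}
\mathcal E(\gamma)=|\gamma|-\lambda W(\gamma)+\lambda R(\gamma),
\ee
with $\lambda=h$, $\xi=-\epsilon$ and $R=0$.

\subsection{Random bond Potts model}

At the transition point the optimal diagram $G$ maximizes
\[
\phi(G)=c(G)+\tfrac12\sum_{e\in G}(1+\kappa\epsilon_e),
\]
where $c(G)$ is the number of components \cite{JRI,KAI}. We use the standard Dobrushin form of the boundary condition. The exterior of the upper half of $V$ is wired and may be joined to $V$ by the outgoing bonds, while the lower half has a free boundary. The discrepancy $\delta(h,\kappa)$ is the fraction of bonds inside $V$ on which the statements $\sigma_e=+1$ and $e\in G$ disagree.

Let $S$ be a set of sites, $E(S)$ the set of bonds with both ends in $S$, and $\partial S$ its edge boundary. Assign to each site its upper and left bonds, and let $\xi$ be minus the sum of their two variables, divided by $\sqrt2$. This field is i.i.d. Orient the dual contour with $S$ on its left. The bonds assigned to sites of $S$ but missing from $E(S)$ are then exactly those crossed by leftward and downward steps. Therefore
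\be\label{assign}
\sum_{e\in E(S)}\epsilon_e=-\sqrt2\sum_{S}\xi-\sqrt2\,R,\qquad |R|\le CN,
\ee
where $\sqrt2R$ is the sum of $\epsilon_e$ over these crossed bonds.

Let $\kappa\le n^{-3}$. Every component of an optimal diagram contains all bonds between its sites. Suppose that an unwired component $S$ has at least two sites, so that $|\partial S|\ge6$. Since $4|S|=2|E(S)|+|\partial S|$, deleting its bonds changes $\phi$ by
\[
\tfrac14|\partial S|-1-\tfrac\kappa2\sum_{E(S)}\epsilon_e .
\]
This is positive by Eqs.~(\ref{aniso}) and (\ref{assign}). Hence $G$ consists of the wired component $S$ and isolated sites.

The same counting shows that $-4\phi$ equals, up to a constant, the sum of the energies (\ref{energy}) of the contours of $S$, with $\lambda=2\sqrt2\kappa$. For a set $S$ that is not connected to the wired exterior, $-4\phi$ is smaller than this expression. The interface joins the midpoints of the vertical sides of a square. It has displacement $(L,0)$, and it is of SOS type exactly when it is directed.

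Assigning the upper and right bonds instead gives the same representation with up and down exchanged, and with a second i.i.d.\ field. We use it for pieces of the interface that descend. All estimates below are imposed on both fields.

\subsection{Backward steps}

From now on $\lambda\le3n^{-3}$. By Lemma~\ref{LSlem} every nontrivial closed walk has positive energy. In both models there is thus a single self-avoiding interface $\Gamma$, which minimizes $\mathcal E$ among all walks in the sample. A walk with displacement $(a,b)$ has length $a+b+2N$. Hence every piece of $\Gamma$ maximizes
\[
H=W-JN-R,\qquad J=2/\lambda,
\]
among walks with the same ends. Fix a constant $C_R$ with $|R|\le C_RN$.

\begin{lemma}\label{back}
Let $\gamma$ be an optimal piece with displacement $(a,b)$, $a,b\ge0$, whose ends span a rectangle inside the domain. Then
\[
N(\gamma)\le C\lambda^2n^{3/2}(a+b),\qquad\text{and}\qquad N(\gamma)\le C\lambda^2n^{3/2}a\quad\text{if $\gamma$ is directed}.
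\]
There is a monotone path $\bar\gamma$ with the same ends, within distance $2N(\gamma)$ of $\gamma$, that maximizes $W$ among monotone paths up to an error $C\lambda n^{3/2}(a+b)$.
\end{lemma}

\begin{proof}
Put the starting point at the origin. Replace $y(t)$ by $\min(b,\max_{s\le t}y(s))$, and then do the same with $x(t)$, to obtain $\bar\gamma$. In the first replacement all but at most $2N$ vertical steps stay in place. The difference is therefore a cycle with $|w|_y\le2N$ and $|w|_x\le2(a+2N)$. The second replacement is analogous. Optimality and Lemma~\ref{LSlem} give
\[
(J-C_R)N\le W(\gamma)-W(\bar\gamma)\le Cn^{3/4}\sqrt{N(a+b+N)} .
\]
For a directed path only the first replacement occurs, and the root becomes $\sqrt{Na}$. The bounds on $N$ follow. The last assertion holds because $W(\gamma)\ge H(\gamma)\ge W(\pi)$ for every monotone $\pi$.
\end{proof}

\section{Deformation of the disorder}\label{sec:tools}

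We consider $a\times b$ rectangles with sides at most $2L$ and $r=\min(a,b)\ge\exp(n^{1/3})$. We use the reduced coordinates $(u,v)=(x/a,y/b)$ and put $\eta=n^{-10}$. A \emph{crossing} is a directed path from $(0,0)$ to $(a,b)$. Its \emph{deviation} is the maximum of $|v-u|$ along it.

Let $\gamma$ be a crossing of deviation at most one and vertical length $O(b)$, which may depend on the field. Comparing it with a fixed crossing and using Lemma~\ref{LSlem}, we get
\be\label{EW}
|\E W(\gamma)|\le Cn^{3/4}\sqrt{ab}.
\ee

\subsection{Resizing a rectangle}

White noise is invariant under area-preserving maps. The next lemma is a lattice version of this fact. Its error is proportional to the size $\alpha$ of the deformation, and so it is small compared with the gain $\sqrt\alpha$ of a bend.

\begin{lemma}\label{resize}
Let $\gamma$ be a field-dependent crossing with deviation at most $\tau\le1$ and vertical length $O(b)$. Let $\Phi(x,y)=(\phi_1(x),\phi_2(y))$ fix the origin and send $(a,b)$ to a lattice point. Assume that $|\phi_i'-1|\le\alpha\le1/2$, and that
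\[
\phi_1'(x)\phi_2'(y)\ge1-\beta\quad\text{for }|v-u|\le\tau+Cn^{10}/r,\qquad 0\le\beta\le3/4 .
\]
Let $\mathcal G$ be the set of directed paths from the origin to $\Phi(a,b)$ that stay within reduced distance $Cn^{10}/r$ of the image of the tube $|v-u|\le\tau$. Then for $J'\ge0$
\be\label{res}
\E\max_{\mathcal G}(W-J'N)\ge(1-\beta)\E W(\gamma)-J'\E N_\Phi(\gamma)-C(\alpha\ln n+n^{-9})\sqrt{ab}.
\ee
Here $N_\Phi$ counts each downward step with a local average of $\phi_2'+C\eta$, taken over a window that does not depend on $\Phi$. If $\gamma$ is always monotone, $\mathcal G$ may be restricted to monotone paths.
\end{lemma}

\begin{proof}
Cut each side into $\nu=\lfloor r/n^{10}\rfloor$ nearly equal intervals, and continue the rows above and below the rectangle. This gives blocks whose shorter side is about $n^{10}$. Map the block boundaries by $\lfloor\phi_1\rfloor$ and $\lfloor\phi_2\rfloor$. A $P\times Q$ block becomes a $P'\times Q'$ block, with side ratios within $\alpha_1=\alpha+C\eta$ of one. If the block meets the tube, its area ratio is at least $1-\beta_1$, where $\beta_1=\beta+C\eta$. The other blocks enter the weights with deterministic coefficients and contribute zero in the mean. On their images we use a fresh field.

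\emph{The new path.} In a column of blocks, associate the new column $i$ with the old column $\lceil(i-U)P/P'\rceil$, where $U$ is uniform on $(0,1)$. An old column has $\lfloor P'/P\rfloor$ or $\lceil P'/P\rceil$ associates, and $P'/P$ on average. Treat the rows in the same way, independently. This defines a map $\sigma$ from new cells to old cells that is nondecreasing in each coordinate.

Write $W(\gamma)=\langle w_\gamma,\xi\rangle$, and define $\gamma'$ by $w_{\gamma'}=w_\gamma\circ\sigma$. Then $\gamma'\in\mathcal G$, and $\gamma'$ is monotone if $\gamma$ is. A downward step produces at most as many downward steps as its row has associates. Hence $\E N(\gamma')\le\E N_\Phi(\gamma)$.

\emph{The new field.} In each block that meets the tube we proceed in three stages.
\begin{enumerate}
\item Every old cell in the range of $\sigma$ gives its value to one of its preimages. For any given cell this has probability $p=\min(1,P'/P)\min(1,Q'/Q)$.
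\item The remaining old and new cells are matched uniformly at random, as far as their numbers allow. Unmatched new cells get fresh values. Each old value has now been used with probability $p_1=\min(1,P'Q'/PQ)$.
\item Each new value is independently kept with probability $(1-\beta_1)/p_1$, and is otherwise replaced by a fresh one.
\end{enumerate}
No value is used twice, so the new field $\xi'$ is i.i.d.

Let $T(i,j)$ be the probability that the value of the old cell $i$ ends up in $\sigma^{-1}(j)$. Given $\xi$, the mean contribution of these blocks to the weight of $\gamma'$ in $\xi'$ is $\langle Tw_\gamma,\xi\rangle$. The rows of $T$ sum to $1-\beta_1$. Stage 1 contributes $(1-\beta_1)p/p_1$ times the identity. The rest of $T$ is nonnegative, with row sums at most $(p_1-p)/p_1$ and column sums at most $(P'Q'/PQ-p)/p_1$. Both are $O(\alpha_1)$. By Schur's test,
\[
T=(1-\beta_1)I+T_1,\qquad\|T_1\|_{2\to2}\le C\alpha_1,
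\]
and $T_1$ annihilates functions that are constant on blocks.

\emph{The error term.} A crossing of vertical length $O(b)$ visits $O(\nu)$ blocks, so $\|T_1w_\gamma\|_2\le C\alpha_1\sqrt{ab/\nu}$. It can be approximated within area $Cab/j$ by a directed path on the grid of mesh $\lceil a/j\rceil\times\lceil b/j\rceil$. To do so, record a vertical step whenever the height has moved by one mesh since the last record, and round its position.

The approximation has $O(\min(a,j))$ horizontal and $O(\min(b,j))$ vertical steps. The logarithm of the number of such paths is at most $Cj$ for $j\le r$, and at most $Cr\ln(ej/r)$ for $j>r$. Dudley's bound, summed over dyadic $j\ge\nu$, gives
\[
\E\sup_\gamma|\langle T_1w_\gamma,\xi\rangle|\le C\alpha_1\sqrt{ab}\,[1+\ln(r/\nu)]\le C\alpha_1\sqrt{ab}\,\ln n .
\]
Finally, Eq.~(\ref{EW}) allows us to replace $\beta_1$ by $\beta$.
\end{proof}

Let $\mu(a,b)$ be the mean of the maximum of $W$ over monotone crossings. It is nonnegative, and it is superadditive by concatenation. A linear map $\Phi$ gives
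\be\label{shape}
\mu(a',b')\ge\min\Big(1,\frac{a'b'}{ab}\Big)\mu(a,b)-C(\alpha\ln n+n^{-9})\sqrt{ab}
\ee
whenever $|a'/a-1|,|b'/b-1|\le\alpha\le1/2$.

\subsection{The gain from bending}

\begin{lemma}\label{bend}
Let $n^{-1}\le\alpha\le(\ln n)^{-3}$, and let $k\ge1$ be an integer with $\alpha/k\ge n^{20}/r$. Let $\gamma$ be as in Lemma~\ref{resize}, with $\tau=\alpha/(100k)$. Let $\mathcal G$ be the set of crossings of deviation at most $\alpha/k$ of an $a'\times b'$ rectangle, where $1-C\eta\le a'/a,\,b'/b\le1$. Then
\[
\E\max_{\mathcal G}(W-J'N)\ge(1-3\alpha^2)\E W(\gamma)-J'(1+C\eta)\E N(\gamma)+c\sqrt{\alpha ab},
\]
with $c$ independent of $k$. For monotone $\gamma$, $\mathcal G$ may be restricted to monotone paths.
\end{lemma}

\begin{proof}
Given signs $s_1,\dots,s_k$, put $f(t)=s_i\sin^2(\pi kt)/(\pi k)$ on the $i$th of $k$ equal subintervals of $[0,1]$, and $f=0$ elsewhere. In the reduced coordinates of the two rectangles, let
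\[
\Phi_s(u,v)=(u-\alpha f(u),\,v+\alpha f(v)).
\]
We have $|f'|\le1$ and $|f''|\le2\pi k$. Hence Lemma~\ref{resize} applies, with $2\alpha$ in place of $\alpha$ and with $\beta=3\alpha^2$. The paths of the resulting family $\mathcal G_s$ satisfy $|v-u-2\alpha f(u)|\le3\tau$, so $\mathcal G_s\subset\mathcal G$.

Consider the new cells with $|v-u|\le\alpha/(10k)$ and with $u$ in the middle half of the $i$th subinterval. Let $Y_i$ be the sum of the field over them. All paths of $\mathcal G_s$ pass above these cells if $s_i=+1$, and below them if $s_i=-1$. Thus
\[
\max_{\mathcal G_s}(W-J'N)=\sum_{i:\,s_i=+1}Y_i+Z_s,
\]
where $Z_s$ depends only on the other cells. For fixed $s$, $\E Z_s$ is bounded below by Eq.~(\ref{res}).

Now choose $s_i=\operatorname{sign}Y_i$, breaking ties with a fair coin. This vector is uniform and independent of all the $Z_s$. The average of $\phi_2'$ over the signs is at most one, so $N_\Phi$ averages to at most $(1+C\eta)N$. Each $Y_i$ has at least $c\alpha ab/k^2$ terms, whence $\sum_i\E\max(Y_i,0)\ge c\sqrt{\alpha ab}$. This dominates the error term in Eq.~(\ref{res}).
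\end{proof}

Apply the lemma to optimal monotone crossings, with $\alpha=(\ln r)^{-1/2}$ and $k=100^j$, for $j$ decreasing from $\lfloor(\ln r)/10\rfloor$ to zero. The factors $1-3\alpha^2$ have a product bounded away from zero. We recover the lower bound of Shor \cite{Shor} in the form
\be\label{mulow}
\mu(a,b)\ge c(\ln r)^{3/4}\sqrt{ab}.
\ee

\subsection{The cost of a large deviation}

Let $\sqrt n/4\le M\le\ln r$ and
\[
D_0=C_1(\ln n)^{1/3}M^{-1/2},
\]
where $C_1$ is a large constant. Let $Z_D$ be the maximum of $W$ over monotone crossings with deviation in $(D,2D]$. Let $Z_*$ be the maximum over those with deviation at most $D_0$.

\begin{lemma}\label{curv}
For $D_0\le D<1$,
\[
\E Z_D\le\mu(a,b)-cD^2M^{3/4}\sqrt{ab},\qquad \E Z_*\ge\mu(a,b)-C\sqrt{D_0ab},
\]
with $c,C$ independent of $C_1$.
\end{lemma}

\begin{proof}
We subtract the weight of a fixed staircase along the diagonal from all weights. This does not change their means.

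Divide the rectangle into boxes of reduced size about $\eta$. Fix a box with lower left corner $z^-$ and upper right corner $z^+$, containing a point $(u,v)$ with $D<|u-v|\le2D$. Cut a monotone crossing at a point of this box. Prolong its first part forwards to $z^+$ and its second part backwards to $z^-$. The two prolongations together form a monotone crossing of the box. By the symmetry of the field, the mean maximum over crossings through the box is at most
\[
\mu(z^+)+\mu((a,b)-z^-)+\mu(z^+-z^-).
\]
The last term is at most $Cn^{3/4}\eta\sqrt{ab}$.

We straighten the first two rectangles while keeping their areas. Put $s=(u-v)/4$ and $t=(u+v)/2$. Multiply the sides of the first by $(e^{-s(1-t)},e^{s(1-t)})$ and those of the second by $(e^{st},e^{-st})$, and round up. By Eq.~(\ref{shape}) this loses at most $CD\sqrt{ab}\ln n$. Since $e^x\le1+x+x^2$ for $|x|\le1$, the new reduced widths add up to at most
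\[
1-\tfrac12s(u-v)+s^2+C\eta\le1-D^2/20,
\]
and so do the new heights. There is thus room for a third rectangle with sides about $D^2(a,b)/20$. Superadditivity and Eq.~(\ref{mulow}) bound the mean maximum by
\[
\mu(a,b)-(cD^2M^{3/4}-CD\ln n)\sqrt{ab}.
\]

Now keep only the crossings of deviation at most $2D$. Their maximum depends on $O(Dab)$ cells. By Eq.~(\ref{McD}), maximizing also over the $O(\eta^{-2})$ boxes adds at most $C\sqrt{Dab\ln n}$ to the mean. Both error terms are absorbed for $D\ge D_0$. This proves the first bound.

For the second, divide all weights by $\sqrt{ab}$. We have $\mu=\E\max(Z_*,\max_DZ_D)$, where $D=2^iD_0$. Put $\Delta=\min(\mu-\E Z_*,\frac c2D_0^2M^{3/4})$. The first bound and Eq.~(\ref{McD}) give
\[
\Delta\le\E(Z_*-\E Z_*)_++\sum_D\E\big(Z_D-\E Z_D-\tfrac c2D^2M^{3/4}\big)_+\le C\sqrt{D_0}.
\]
Since $D_0^2M^{3/4}/\sqrt{D_0}\to\infty$, the minimum defining $\Delta$ is attained by $\mu-\E Z_*$.
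\end{proof}

\subsection{Exceptional frames}

The ends of a piece of the interface depend on the disorder, so we round them. A \emph{frame} $F$ is a rectangle with corners on a grid of mesh $2^i\times2^j$, whose sides are between $n^{10}$ and $3n^{10}$ meshes long. The mesh is part of the data, and $|F|$ is the area. Removing one mesh from each side gives the \emph{inner rectangle}. Crossings of the inner rectangle are prolonged to the corners of $F$ by fixed monotone paths.

To a piece $\gamma$ with displacement $(a,b)$ we assign a frame that has the ends of $\gamma$ in its lower left and upper right meshes. Let $\gamma^+$ be a monotone prolongation of $\gamma$ to the corners. Any inner crossing can be prolonged to the ends of $\gamma$, and then competes with it. By Lemma~\ref{LSlem} the routes inside the two corner meshes affect the weights by at most $Cn^{3/4}\eta\sqrt{ab}$. Therefore:

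\begin{quote}
($*$) If $\gamma$ is optimal up to an error $n^{-1}\sqrt{ab}$, then $\gamma^+$ is as good as every prolonged inner crossing, up to $2n^{-1}\sqrt{ab}$.
\end{quote}

A \emph{test} with parameters $(t,\theta)$ assigns a random variable $X_F$ to each frame of some class. This variable depends on at most $Ct|F|$ cells, changes by at most $C$ when one of them is changed, and satisfies
\[
\E X_F\le-\theta\sqrt{t|F|}.
\]
The frame is \emph{exceptional} if $X_F\ge-\frac12\theta\sqrt{t|F|}$. A \emph{chain} is a sequence of frames with $|F_{i+1}|\le\frac34|F_i|$ which, after dilation by a fixed factor, all contain a common lattice point of $[-5L,5L]^2$.

\begin{lemma}\label{count}
Let $\theta^2\ge C_2\ln n$, with $C_2$ large. A given frame is exceptional with probability at most $n^{-50}$. With probability at least $1-L^{-5}$, every chain contains at most $Cn/\theta^2$ exceptional frames.
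\end{lemma}

\begin{proof}
For a fixed chain of $j$ frames consider $\sum_iX_{F_i}/\sqrt{t|F_i|}$. Its mean is at most $-j\theta$. Two of its terms share at most $Ct\min(|F_i|,|F_{i'}|)$ cells. The sum of the squared differences in Eq.~(\ref{McD}) is therefore at most
\[
C\sum_{i\le i'}\sqrt{|F_{i'}|/|F_i|}\le Cj .
\]
So all $j$ frames are exceptional with probability at most $2e^{-c\theta^2j}$. Given the common point, each frame has at most $Cn^2\eta^{-4}\le n^{43}$ possibilities. A union bound over the $CL^2n^{43j}$ chains, with $j=\lceil Cn/\theta^2\rceil$, completes the proof.
\end{proof}

\section{Evolution of the interfaces with the strength of disorder}\label{sec:evol}

\subsection{Absence of overhangs}\label{sec:no}

We first define the \emph{deviation test}, for given $M$ and $D=2^iD_0<1$. It applies to frames whose inner sides are at least $e^M$. Let $X_F$ be $Z_D$ for the frame minus $Z_*$ for the prolonged inner crossings. By Lemma~\ref{curv} and Eq.~(\ref{shape}) this is a test with
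\[
t=D,\qquad\theta=cD^{3/2}M^{3/4}.
\]
For large $C_1$ we have $\theta^2\ge C_2\ln n$. Also $\theta\sqrt t\ge cn^{-1/4}$. By ($*$), the frame of a nearly optimal monotone piece is exceptional whenever its prolongation has deviation in $(D,2D]$.

We assume the conclusion of Lemma~\ref{count} for all dyadic $M$ and all these $D$. This event does not depend on $\lambda$.

\begin{proof}[Proof of Theorem~\ref{T1}(a)]
Let $A=C_*\sqrt n(\ln n)^{1/3}$ and $\lambda\le e^{-A}$, with $C_*$ large. For the RFIM we enlarge the domain to $[-L,2L]^2$. If all optimal paths there are monotone, they lie in $[0,L]^2$ and are exactly the interfaces of the original problem. For both models the domain is now a rectangle, so Lemma~\ref{back} applies to all pieces.

Suppose that $\Gamma$ has a leftward step. Cut $\Gamma$ where it first reaches the vertical line halfway between its ends, keep the part containing this step, and repeat. We obtain nested pieces $\gamma_j$ with displacements $(a_j,b_j)$, where $a_j\simeq2^{-j}L$. We stop at the last index with $a_j\ge e^{\sqrt n}$. We claim that all these pieces satisfy
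\be\label{slope}
|b_j|\le e^{A/2}a_j .
\ee
Given this, Lemma~\ref{back} bounds $N$ for the last piece by $Cn^{3/2}e^{\sqrt n-3A/2}<1$, which is a contradiction.

Let $j_1$ be the first index violating Eq.~(\ref{slope}), and let $j_0<j_1$ be the last earlier index with $|b_j|\le a_j$. For $j_0\le j<j_1$, Lemma~\ref{back} gives $N(\gamma_j)\le n^{-20}a_j$. It follows that $|b_{j_0+1}|\le3a_{j_0+1}$. It also follows that the $b_j$ with $j_0<j\le j_1$ have a common sign, which we may take to be positive.

For $j_0<j<j_1$ the frames of the pieces form a chain. The monotone paths $\bar\gamma_j$ are optimal up to $C\lambda n^{3/2}e^{A/4}\sqrt{a_jb_j}\le n^{-1}\sqrt{a_jb_j}$. Let $D_j$ be the deviation of $\bar\gamma_j^+$. Then $b_{j+1}/b_j\le\frac12+D_j+C\eta$, and hence
\be\label{sumD}
\ln(b_{j_1}/a_{j_1})\le C+2\sum_{j_0<j<j_1}D_j .
\ee

Group the indices by the dyadic $M$ with $M\le\frac12\ln a_j<2M$. Each group has $O(M)$ members. By Lemma~\ref{count}, at most $CnD^{-3}M^{-3/2}$ of them have $D_j\in(D,2D]$, for each $D=2^iD_0$. The group contributes to the sum at most
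\[
CMD_0+C\sum_DD\min\big(M,\,nD^{-3}M^{-3/2}\big)\le C\big[(\ln n)^{1/3}M^{1/2}+n^{1/3}M^{1/6}\big].
\]
Summing over dyadic $M\le n$ bounds Eq.~(\ref{sumD}) by $C\sqrt n(\ln n)^{1/3}$, with $C$ independent of $C_*$. For large $C_*$ this is less than $A/2$, which proves Eq.~(\ref{slope}).

Thus $\Gamma$ is directed, which settles the RBPM. For the RFIM the same argument with the axes exchanged excludes downward steps.
\end{proof}

\subsection{Appearance of overhangs}\label{sec:yes}

Fix $\lambda$ in the range of Theorem~\ref{T1}(b), and suppose that $\Gamma$ is of SOS type. We find an initial piece with nonzero slope, make it steeper scale by scale, and finally improve on $\Gamma$. Each of the events used below has probability at least $1-L^{-5}$.

\emph{Step 1: an initial piece.} There are small constants $\varepsilon_0,\vartheta>0$ such that some piece has
\be\label{init}
a\ge L^\vartheta,\qquad|b|/a\ge s_0:=\varepsilon_0\lambda^2n^{3/2}.
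\ee
For the RFIM we take $\Gamma$ itself.

For the RBPM, cut $\Gamma$ into pieces of widths $a_i\in[L^\vartheta,2L^\vartheta]$, and suppose that all of them violate Eq.~(\ref{init}). Their vertical lengths are at most $C\lambda^2n^{3/2}a_i$ by Lemma~\ref{back}. Let $\pi$ join the cut points by rising or falling staircases. The straight interface has $W=0$ if heights are measured from it, so Lemma~\ref{LSlem} gives $W(\pi)\le Cn^{3/4}\sqrt{s_0}L$. Apply Lemma~\ref{LSlem} with $r=CL^\vartheta$ to each piece, now keeping the factor $(\ln r)^{3/4}$. This gives $W(\Gamma)-W(\pi)\le C\vartheta^{3/4}\lambda n^{3/2}L$. Hence
\be\label{flatE}
H(\Gamma)\le W(\Gamma)\le C(\varepsilon_0^{1/2}+\vartheta^{3/4})\lambda n^{3/2}L .
\ee

As a competitor, take the best monotone path to $(L/2,b)$ with $b=\lceil\varepsilon_1\lambda^2n^{3/2}L\rceil$, drop to height zero, and continue straight. By Eqs.~(\ref{mulow}) and (\ref{McD}) it has
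\[
H\ge(cn^{3/4}-Cn^{1/2})\sqrt{Lb}-3b/\lambda\ge c'\lambda n^{3/2}L
\]
for a small constant $\varepsilon_1$. This contradicts Eq.~(\ref{flatE}) if $\varepsilon_0$ and $\vartheta$ are small enough.

Reflecting if necessary, we assume that the piece in Eq.~(\ref{init}) has $b>0$. Both its sides are at least $L^{\vartheta/2}$.

\emph{Step 2: the flatness test.} Put
\[
\alpha=\varepsilon_2n^{-1/2},\qquad k=\lceil C_3\ln n\rceil,\qquad\tau=\alpha/(100k),
\]
and consider frames with sides at least $L^{\vartheta/4}$ and slope at least $s_0/2$. Call a crossing \emph{flat} if its deviation is at most $\tau$ and it obeys the bound $N\le C\lambda^2n^{3/2}a$ of Lemma~\ref{back}. It then has $N\le Cb$ and $JN\le Cn^{3/4}\sqrt{ab}$. Define
\[
X_F=\max_{\rm flat}\,[W-(J-C_R)N]-\max_{\rm inner}\,[W-(J+C_R)N],
\]
where the second maximum is over prolonged inner crossings of deviation at most $\alpha/k$. For the RFIM we restrict both maxima to monotone paths, so that $X_F$ does not depend on $\lambda$.

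Apply Lemma~\ref{bend} to the best flat crossing. With Eq.~(\ref{EW}) it gives
\[
\E X_F\le-\big[c\sqrt\alpha-C\alpha^2n^{3/4}-C(\lambda+\eta)n^{3/4}\big]\sqrt{|F|}\le-c'\sqrt{\alpha|F|}
\]
when $\varepsilon_2$ is small. This is a test with $t=\alpha/k$ and $\theta=c'\sqrt k$. By Lemma~\ref{count}, a chain has at most $Cn/(C_3\ln n)$ exceptional frames.

The competitors in this test lie in the sample. For the RFIM they are monotone. For the RBPM, Lemma~\ref{back} keeps $\Gamma$, and hence the competitors, within $C\lambda^2n^{3/2}L$ of the axis. By ($*$), the frame of a piece $\gamma$ of $\Gamma$ is therefore exceptional whenever $\gamma^+$ is flat.

\emph{Step 3: increasing the slope.} Cut the current piece into $\lceil n^2\rceil$ parts of nearly equal width, and keep the steepest. The slope never decreases.

Suppose that it grows by a factor less than $1+\tau/10$. Adding up the parts from the left and from the right shows that $|v-u|\le\tau/10$ at all cut points. By Lemma~\ref{back} each part leaves the interval between its end heights by at most $Cb/n^2$. So the prolonged piece is flat, and its frame is exceptional.

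Starting from Step 1, repeat this $j_*=\lfloor\vartheta n/(20\ln n)\rfloor$ times. Each repetition reduces the sides by at most a factor $n^3$, so they remain larger than $L^{\vartheta/4}$. The area falls each time by a factor at least $cn^2$, so the frames form a chain. For large $C_3$ at most $j_*/2$ of them are exceptional. The final slope is thus at least
\[
s_0(1+\tau/10)^{j_*/2}\ge\lambda^2\exp[c_1\sqrt n/(\ln n)^2],
\]
with $c_1>0$ independent of $\lambda$. If the constant $c$ in Theorem~\ref{T1}(b) is at most $c_1/6$, this exceeds $\lambda^{-3}$. Hence $\Gamma$ contains a straight vertical segment of length at least $\lambda^{-3}/2$.

\emph{Step 4: the overhang.} Such a segment contains at least $c/\lambda\ge cn^3$ disjoint intervals of length $\lceil\lambda^{-2}\rceil$. Choose an adjacent column inside the sample, or inside $[0,L]^2$ for the RFIM. Moving one interval across this column creates one leftward step, which costs at most $J+C_R\le3/\lambda$. It changes $W$ by a sum of $\lceil\lambda^{-2}\rceil$ independent variables.

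By the central limit theorem the move increases $H$ with probability bounded below, independently for different intervals. A union bound shows that, except with probability $CL^2e^{-cn^3}$, every vertical segment of this length admits such a move. This contradicts the optimality of $\Gamma$ and proves Theorem~\ref{T1}(b).\qed

\section{Comparison of the states of the two models}\label{sec:comp}

We now prove Theorem~\ref{T2}. Let $h,\kappa\le n^{-3}$. By Lemma~\ref{back} the Potts interface stays within $Cn^{-9/2}L$ of the axis of the sample. The Ising interface stays within the same distance of a monotone path $\bar\Gamma$. This path, and hence each of its pieces, is optimal among monotone paths up to $Cn^{-3/2}L$.

In the reduced coordinates of $[0,L]^2$, write $d=v-u$ along $\bar\Gamma$ as a function of $t=(u+v)/2$. The axis of the sample is the line $d=0$. Counting the cells between it and $\bar\Gamma$ gives
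\be\label{area}
\delta(h,\kappa)=\frac12\int_0^1|d(t)|\,dt+O(n^{-9/2}).
\ee

At most $n^{43}$ frames meet $[0,L]^2$ and have both sides at least $L/(\ln n)^2$. Apply to them the deviation tests with $M=n/2$ and the monotone flatness test. By the first part of Lemma~\ref{count}, with probability at least $1-1/n$ none of them is exceptional. This event does not depend on $h$ or $\kappa$.

On this event, ($*$) shows that every piece of $\bar\Gamma$ of this size has deviation at most $2D_0$. It also shows that $\bar\Gamma$ has deviation at least $\tau/2$. Thus
\be\label{width}
c\,n^{-1/2}(\ln n)^{-1}\le\max_t|d(t)|\le C\,n^{-1/2}(\ln n)^{1/3},
\ee
and Eq.~(\ref{area}) gives the upper bound on $\delta$.

For the lower bound, take an interval $I\subset[0,1]$ that contains a point with $|d|\ge\tau/2$ and has length $\rho=c\tau/D_0$, with $c$ small. Since $\rho$ is of order $(\ln n)^{-4/3}$, Eq.~(\ref{width}) shows that both sides of the corresponding piece are $\rho L(1+o(1))$. Its deviation is therefore at most $2D_0$. So on $I$ the function $d$ is within $CD_0\rho\le\tau/100$ of an affine function.

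The mean modulus of an affine function on an interval is at least a quarter of its maximal modulus. Hence
\[
\int_I|d|\,dt\ge c\tau\rho\ge c\,n^{-1/2}(\ln n)^{-7/3},
\]
which completes the proof.\qed

\section{Discussion}\label{sec:disc}

We have located the end of the SOS regime in the two models related by the Cardy--Jacobsen mapping. The two interfaces have different orientations, and their widths at very weak disorder are quite different. Nevertheless the two thresholds have the same form (\ref{main}), as the numerical results of Ref.~\cite{KAI} suggested. That form is not a power law.

Inverting Eq.~(\ref{main}), overhangs first appear at the length
\[
L_{\rm o}(h)=\exp\big[(\ln 1/h)^{2+o(1)}\big].
\]
This is larger than any power of $1/h$, in particular than the length $h^{-3}$ implied by $\omega=1/3$. It is much smaller than the breaking-up length $\exp[\Theta(h^{-4/3})]$.

The slow variation may explain the apparent power law. A decay $\exp(-B\sqrt{\ln L})$ has the effective exponent $B/(2\sqrt{\ln L})$, which changes by only a quarter between $L=16$ and $L=128$.

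The discrepancy does vanish for large samples and weak disorder, as concluded in Ref.~\cite{KAI}. In the SOS regime, however, it vanishes only logarithmically, for every choice of the two disorder strengths. The reason is that the Ising interface has width $L(\ln L)^{-1/2+o(1)}$ by Eq.~(\ref{width}), while the Potts interface is much narrower.

Two questions remain open. First, our bounds leave a gap of a power of $\ln\ln L$. The heuristic picture suggests that $\ln(1/h_{0,1})$ is exactly of order $\sqrt{\ln L}$. Second, Theorem~\ref{T2} covers $h,\kappa\le(\ln L)^{-3}$, which includes the whole SOS regime. It does not determine the minimum of the discrepancy over stronger disorder, where both interfaces have overhangs and their widths may be comparable.

\begin{thebibliography}{99}
\bibitem{IM} Y. Imry and S.-k. Ma, Phys. Rev. Lett. \textbf{35}, 1399 (1975).
\bibitem{AW} M. Aizenman and J. Wehr, Commun. Math. Phys. \textbf{130}, 489 (1990).
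\bibitem{DW} J. Ding and M. Wirth, \emph{Correlation length of the two-dimensional random field Ising model via greedy lattice animal}, Duke Math. J. \textbf{172}, 1781 (2023); arXiv:2011.08768.
\bibitem{LS} T. Leighton and P. Shor, Combinatorica \textbf{9}, 161 (1989).
\bibitem{Tal} M. Talagrand, \emph{Upper and Lower Bounds for Stochastic Processes} (Springer, 2014).
\bibitem{SS} Z.-Y. Su and X. Sun, \emph{The rounding length of the planar random-bond Potts model}, arXiv:2612.07742.
\bibitem{JRI} R. Juh\'asz, H. Rieger and F. Igl\'oi, Phys. Rev. E \textbf{64}, 056122 (2001).
\bibitem{CJ} J. Cardy and J. L. Jacobsen, Phys. Rev. Lett. \textbf{79}, 4063 (1997).
\bibitem{KAI} M. Karsai, J.-Ch. Angl\`es d'Auriac and F. Igl\'oi, \emph{Interface mapping in two-dimensional random lattice models}, arXiv:1005.5666.
\bibitem{GM} G. Grinstein and S.-k. Ma, Phys. Rev. Lett. \textbf{49}, 685 (1982).
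\bibitem{DEP} B. Dembin, D. Elboim and R. Peled, \emph{Minimal surfaces in strongly correlated random environments}, arXiv:2504.10379; see also B. Dembin, D. Elboim, D. Hadas and R. Peled, arXiv:2401.06768.
\bibitem{OPW} F. Otto, M. Palmieri and C. Wagner, \emph{On minimizing curves in a Brownian potential}, arXiv:2503.12471.
\bibitem{OP} F. Otto and M. Palmieri, \emph{Quantitative homogenization of the maximal action of curves in a Brownian potential}, arXiv:2604.27519.
\bibitem{RW} T. Ried and C. Wagner, \emph{Large scale regularity and correlation length for almost length-minimizing random curves in the plane}, preprint.
\bibitem{COP} X. Cheng, F. Otto and M. Palmieri, \emph{Asymptotics of a planar isoperimetric problem with a white-noise volume term}, arXiv:2609.08726.
\bibitem{Shor} P. W. Shor, Combinatorica \textbf{6}, 179 (1986).
\bibitem{Ver} R. Vershynin, \emph{High-Dimensional Probability} (Cambridge University Press, 2018), Chaps.~2 and 8.
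\end{thebibliography}

\end{document}
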